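# A COMPLETE DIAGRAM FOR THE HALFWAY SPLITTING NUMBERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brendle, Halbeisen, Klausner, Lischka and Shelah defined four variants of $\mathfrak{s}$ in terms of density and placed them in a diagram of ZFC inequalities. We prove that this diagram is complete: every inequality it does not imply consistently fails. The main new results are the consistency of $\mathfrak{s}_{1/2}<\mathfrak{s}^\infty_{1/2}$, of $\mathfrak{s}_{1/2\pm\varepsilon}<\mathfrak{s}^w_{1/2}$, and of $\mathfrak{s}_{1/2\pm\varepsilon}<\mathfrak{s}_{1/2\pm\varepsilon'}$ for any $\varepsilon'<\varepsilon$. All three hold in ccc extensions with arbitrarily large continuum.

## 1. Introduction

Our subject is a group of cardinal characteristics of the continuum defined by means of density; [Bla10] and [BJ95] contain the necessary background. Brendle, Halbeisen, Klausner, Lischka and Shelah [BHK+23] strengthened splitting by asking that a set be cut in half. This led them to

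- $\mathfrak{s}_{1/2}$ (the bisecting number), where the relative density has to converge to $1/2$,
- $\mathfrak{s}_{1/2\pm\varepsilon}$ (the $\varepsilon$-almost bisecting number), where it eventually has to stay within $\varepsilon$ of $1/2$,
- $\mathfrak{s}^w_{1/2}$ (the weakly bisecting number), where it has to accumulate at $1/2$, and
- $\mathfrak{s}^\infty_{1/2}$ (the cofinally bisecting number), where it has to equal $1/2$ infinitely often.

Their Theorem 2.4 gives a diagram of inequalities for these cardinals. Their Question A, with parts (Q1)–(Q5), asks which arrows can be strict, whether arrows are missing, and whether $\mathfrak{s}_{1/2\pm\varepsilon}$ depends on $\varepsilon$. Farkas, Klausner and Lischka [FKL23] and, independently, Valderrama [Val24] settled (Q2) by proving $\mathrm{Con}(\mathfrak{d}<\mathfrak{s}_{1/2\pm\varepsilon})$. Further variants are studied in [Val25].

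We show that no arrow is missing, even when all values of $\varepsilon$ are included. This answers the remaining parts of Question A.

In each of our models, the small characteristic is witnessed by $\aleph_1$ reals that resemble random reals. They cannot form a non-null set, since $\mathrm{non}(\mathcal{N})$ bounds all four characteristics. We therefore build, by a finite support iteration, a long sequence of slightly biased measures, each of which preserves the null sets known at earlier stages. We then force with the Baire sets modulo those that are eventually null.

Several earlier ideas enter the proofs. Mildenberger and Shelah [MS02] separated $\mathfrak{s}$ from a characteristic defined by averages by adding random reals after a preparatory forcing. Our ccc proof is in the spirit of the classical arguments for filling generically constructed gaps (cf. [Lav79]). The measures in section 4 satisfy a variant of the blockwise density condition of [GLM+16]. Those in section 5 are the sources of Santha and Vazirani [SV86], and Lemma 5.1 adapts their theorem on the impossibility of reducing bias, using a reweighting like the one in [RVW04].

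Our notation is standard. We identify $S\subseteq\omega$ with the function equal to $1$ on $S$ and to $-1$ elsewhere, and we write $r^+:=\max(r,0)$ for reals $r$.

Section 2 states the main theorem and reduces it to three consistency results. Section 3 develops the forcing, and sections 4 and 5 construct the three models. Section 6 lists some questions.

## 2. Relations Between the Variants of $\mathfrak{s}$

**Definition 2.1.** For $S\subseteq\omega$ and an infinite set $X=\{x_0<x_1<\dots\}$, let
$$\mathrm{av}_n(S,X):=\frac1n\sum_{i<n}S(x_i).$$
We say that

- $S$ *bisects* $X$ if $\mathrm{av}_n(S,X)\to0$,
- $S$ *$\varepsilon$-almost bisects* $X$, where $0<\varepsilon<1/2$, if $|\mathrm{av}_n(S,X)|<2\varepsilon$ for almost all $n$,
- $S$ *weakly bisects* $X$ if $\liminf_n|\mathrm{av}_n(S,X)|=0$, and
- $S$ *cofinally bisects* $X$ if $\mathrm{av}_n(S,X)=0$ for infinitely many $n$.

The characteristic of such a relation is the least size of a family containing, for every infinite $X$, a set related to $X$. This defines $\mathfrak{s}_{1/2}$, $\mathfrak{s}_{1/2\pm\varepsilon}$, $\mathfrak{s}^w_{1/2}$ and $\mathfrak{s}^\infty_{1/2}$, in that order.

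$$
\begin{array}{ccccccccccc}
\mathrm{cov}(\mathcal M)&\to&\mathfrak s_{1/2\pm\varepsilon}&\to&\mathfrak s_{1/2\pm\varepsilon'}&\to&\mathfrak s_{1/2}&\to&\mathrm{non}(\mathcal N)&&\\
\uparrow&&\uparrow&&&&\uparrow&&\uparrow&&\\
\aleph_1&\to&\mathfrak s&&\longrightarrow&&\mathfrak s^w_{1/2}&\to&\mathfrak s^\infty_{1/2}&\to&\mathrm{non}(\mathcal M)\\
&&&&&&&&&\searrow&\\
&&&&&&&&&&\mathfrak d
\end{array}
$$

FIGURE 1. The ZFC inequalities of [BHK+23, Theorem 2.4], with one node for each value of $\varepsilon$; here $\varepsilon'<\varepsilon$. The diagram also contains the arrow $\mathrm{cov}(\mathcal{M})\to\mathfrak{d}$ and the top node $2^{\aleph_0}$, which are not drawn.

**Theorem 2.2.** *Figure 1 is complete: if $\mathfrak{x},\mathfrak{y}$ are distinct nodes and no path leads from $\mathfrak{x}$ to $\mathfrak{y}$, then $\mathfrak{y}<\mathfrak{x}$ is consistent. In particular, every arrow is consistently strict.*

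The new models are the following.

**Theorem 2.3.** *Let $\kappa=\kappa^{\aleph_0}\geq\aleph_2$ be regular. Each of the following holds in some ccc extension in which $2^{\aleph_0}=\kappa$:*

*(a) $\mathfrak{s}_{1/2}=\aleph_1$ and $\mathfrak{s}^\infty_{1/2}=\kappa$.*

*(b) $\mathfrak{s}_{1/2\pm\varepsilon}=\aleph_1$ for all $\varepsilon$, and $\mathfrak{s}^w_{1/2}=\kappa$.*

*(c) $\mathfrak{s}_{1/2\pm\varepsilon}=\aleph_1$ and $\mathfrak{s}_{1/2\pm\varepsilon'}=\kappa$, for any prescribed $0<\varepsilon'<\varepsilon<1/2$.*

*Proof of Theorem 2.2.* By inspection of the figure, for each such pair one of the inequalities $\mathfrak{y}'<\mathfrak{x}'$ below admits paths (possibly trivial) from $\mathfrak{y}$ to $\mathfrak{y}'$ and from $\mathfrak{x}'$ to $\mathfrak{x}$.

**Con$(\mathrm{cov}(\mathcal{M})<\mathfrak{s})$, Con$(\mathrm{non}(\mathcal{M})<\mathrm{cov}(\mathcal{M}))$, Con$(\mathrm{non}(\mathcal{N})<\mathfrak{d})$ and Con$(\mathfrak{d},\mathrm{non}(\mathcal{N})<\mathrm{non}(\mathcal{M}))$:** Use the Mathias, Cohen, Laver and random models, respectively [Bla10, section 11].

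**Con$(\mathfrak{d}<\mathfrak{s}_{1/2\pm\varepsilon})$:** See [FKL23, Theorem 4.2] or [Val24].

**Con$(\mathfrak{s}_{1/2}<\mathfrak{s}^\infty_{1/2})$ and Con$(\mathfrak{s}_{1/2\pm\varepsilon}<\mathfrak{s}^w_{1/2})$:** These are Theorem 2.3 (a) and (b), proved in section 4.

**Con$(\mathfrak{s}_{1/2\pm\varepsilon}<\mathfrak{s}_{1/2\pm\varepsilon'})$:** This is Theorem 2.3 (c), proved in section 5. □

## 3. Iterating Changes of Measure

Let $\Omega:=\{-1,1\}^{\omega_1\times\omega}$, with coordinate functions $c_\alpha(i)$. Coordinates are ordered lexicographically, and $\{\alpha\}\times\omega$ is called *row* $\alpha$.

Functions on $\Omega$ are always bounded Baire functions. They depend on countably many coordinates and are reinterpreted in extensions via their codes. A function is *finitary* if it depends on finitely many coordinates. A *pattern* is a sequence $S=\langle S_x\mid x\in\omega\rangle$ of functions with values $\pm1$; it assigns a subset of $\omega$ to each point of $\Omega$.

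**Definition 3.1.** A *rule* is a finitary function $k\colon\Omega\to\mathbb{Q}^+$ together with a non-empty finite interval $\operatorname{dom}k$ in some row, such that $k$ does not depend on coordinates after $\operatorname{dom}k$ and sums to $1$ over the assignments to $\operatorname{dom}k$.

A *setting* is a set of *permitted* rules together with an *excess* $\mathrm{ex}(k)\geq0$ for each of them. Fair coins, that is, the constant rules $1/2$ on singletons, must be permitted and have excess $0$.

A *strategy* is a set of permitted rules whose domains partition $\omega_1\times\omega$ and whose excesses tend to $0$ along each row.

Fix a setting in the ground model. Note that each row carries only countably many rules.

A finite subset $s$ of a strategy $p$ is *closed* if its rules depend only on coordinates covered by $s$. By König's lemma, every finite subset of $p$ is contained in a closed one. The distributions $\prod_{k\in s}k$, for closed $s$, are consistent. They determine a probability measure $\lambda_p$ on the Baire sets.

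**Definition 3.2.** A *swap* is a pair $\varphi=(s,s')$ of disjoint finite sets of permitted rules, each partitioning the same set $\operatorname{dom}\varphi$ of coordinates. It is a swap *of* $p$ if $s\subseteq p$, and then $\varphi p:=(p\setminus s)\cup s'$. Let $\varphi^{-1}:=(s',s)$, and let $[p]$ be the set of all $\varphi p$.

- The *density* of $\varphi$ is $L_\varphi:=\prod_{k\in s'}k\big/\prod_{k\in s}k$, and its *size* is $\max L_\varphi$.
- $\varphi$ has *cost at most* $\rho$ if every $k'\in s'$ has the same domain as some $k\in s$ with $\mathrm{ex}(k')\leq\mathrm{ex}(k)+\rho$.
- $\varphi$ *avoids* $Z$ if $Z\cap\operatorname{dom}\varphi=\varnothing$. Swaps are *disjoint* if their domains are.

We have $d\lambda_{\varphi p}=L_\varphi\,d\lambda_p$, so all members of $[p]$ have the same null sets. Disjoint swaps $\varphi,\psi$ of $p$ combine to a swap with density $L_\varphi L_\psi$. Hence
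$$\int(L_\varphi-1)(L_\psi-1)\,d\lambda_p=0.\tag{$*_1$}$$

**Definition 3.3.** A *promise* is a statement of one of the following forms about a variable strategy $q$:

(P1) $k\in q$;

(P2) $\mathrm{ex}(k)<\rho$ for all $k\in q$ in row $\alpha$ with $\operatorname{dom}k\not\subseteq Z$, where $Z$ is finite and $\rho\in(0,1]$ is rational;

(P3) $\int g\,d\lambda_q<r$, where $r$ is rational.

Let $W$ be a finite set of promises. Its *stem* is the union of the domains of the rules in its promises (P1). It *watches* the rows in its promises (P2), and $\operatorname{rad}W$ is the least $\rho$ occurring there (or $1$ if there is none). A strategy *keeps* $W$ if it satisfies all its members.

The poset $\mathbb{O}(p)$ consists of all finite $W$ kept by some member of $[p]$, ordered by reverse inclusion.

Keeping a promise is absolute. For a swap $\varphi=(s,s')$ there is a finite set $W^\varphi$, with the same radius as $W$, such that
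$$q\text{ keeps }W^\varphi\iff s\subseteq q\text{ and }\varphi q\text{ keeps }W.$$
To obtain it, drop the promises (P1) for rules in $s'$ and promise the rules of $s$. Then add $\operatorname{dom}\varphi$ to each $Z$ and multiply each $g$ by $L_\varphi$. If $s'$ conflicts with a promise (P1) or (P2) of $W$, also add an unsatisfiable promise.

**Lemma 3.4** (compatibility lemma)**.** *To each $W\in\mathbb{O}(p)$ one can assign $W^+\leq W$ in $\mathbb{O}(p)$ and an integer $m(W)\geq1$ such that the following holds in every extension.*

*Let $m(W_l)=m$ for $l<n$, where $n>2mC+1$. Let $\varphi_l$ be pairwise disjoint swaps of a strategy $q$, of size at most $C$, such that $\varphi_lq$ keeps $W_l^+$. Assume that for $l'\neq l$, the swap $\varphi_{l'}$ has cost at most $1/m$ or avoids the rows watched by $W_l$. Then for some $l\neq l'$, a member of $[q]$ keeps $W_l\cup W_{l'}$.*

*Proof.* Let $y\in[p]$ keep $W$. Since excesses tend to $0$, for large $m'$ the strategy $y$ also keeps the promises obtained by lowering each $\rho$ and each $r$ in $W$ by $1/m'$. Add these to $W$ to get $W^+$. We will take $m(W)\geq m'$.

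Fix $l$ and a promise of $W_l$. We count the $l'\neq l$ for which $\varphi_{l'}\varphi_lq$ breaks it. For (P1) there is at most one, and for (P2) there is none. By ($*_1$), the functions $L_{\varphi_{l'}}-1$ are orthogonal in $L^2(\lambda_{\varphi_lq})$, and their squared norms are at most $C$. So for (P3), Bessel's inequality gives at most $C(m'\|g\|_\infty)^2$.

Thus, for a suitable choice of $m(W)$, at most $mC$ indices $l'$ break $W_l$. As $nmC<\binom n2$, some $\varphi_{l'}\varphi_lq$ keeps both $W_l$ and $W_{l'}$. □

**Corollary 3.5.** *$\mathbb{O}(p)$ is ccc.*

*Proof.* Let $y_i\in[p]$ keep $W_i^+$ for $i<\omega_1$. Let $A_i$ be the finite set of rows that are watched by $W_i$ or on which $y_i$ differs from $p$. We may assume that the $A_i$ form a $\Delta$-system and that the $y_i$ agree on the rows of the root.

Let $q$ agree with the $y_i$ on these rows and with $p$ elsewhere, and write $y_i=\varphi_iq$. Thin out so that the $m(W_i)$ are equal and the sizes of the $\varphi_i$ are bounded. Now apply Lemma 3.4. □

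Our iterands behave like $\mathbb{O}(p)$, except that they may need a preparatory swap of bounded size before they accept a small radius.

**Definition 3.6.** A *step over $p$* is a ccc poset $\mathbb{S}$ with an order-preserving map $a\mapsto W_a$ into $\mathbb{O}(p)$ such that each $a$ has a computable function $C_a\colon\mathbb{Q}^+\to\omega$ with the following property.

(S) Let $\sigma\in\mathbb{Q}^+$, let $y\in[p]$ keep $W_a$, and let $Z$ be finite. Then $y$ has a swap $\chi$ avoiding $Z$, of size at most $C_a(\sigma)$ and cost at most $\operatorname{rad}W_a$, such that

- $\chi y$ keeps $W_a$, and
- whenever $\chi y$ keeps $N$ and $\operatorname{rad}N\geq\sigma$, there is $b\leq a$ with $W_b\supseteq N$.

Computability serves only to place $C_a$ in the ground model. The poset $\mathbb{O}(p)$ is a step, with $\chi$ empty. A step followed by any ccc forcing is again a step.

Fix $\kappa$ as in Theorem 2.3. We consider finite support iterations $\langle\mathbb{P}_\xi,\dot{\mathbb{S}}_\xi\mid\xi<\kappa\rangle$, with intermediate models $V_\xi$, strategies $p_\xi\in V_{\xi+1}$ and posets $\mathbb{O}_\xi\in V_\xi$ (for $\xi>0$), of the following form.

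(I1) $\mathbb{S}_0$ is trivial and $p_0$ consists of fair coins.

(I2) If $\xi=\zeta+1$, then $\mathbb{O}_\xi$ is $\mathbb{O}(p_\zeta)$ as computed in $V_\xi$, and $\mathbb{S}_\xi$ is a step over $p_\zeta$ of cardinality at most $\kappa$.

(I3) If $\xi$ is a limit, then $\mathbb{S}_\xi=\mathbb{O}_\xi:=\bigcup_{0<\zeta<\xi}\mathbb{O}_\zeta$, with $W_a:=a$.

For $\xi>0$, let $p_\xi$ consist of the rules promised by the sets $W_a$ with $a$ in the $\mathbb{S}_\xi$-generic filter.

The next lemma shows inductively that the $\mathbb{O}_\zeta$ increase. So at a limit stage, any finitely many conditions lie in a single $\mathbb{O}_{\zeta+1}$. We can then use (S) with $\chi$ empty, for $y\in[p_\zeta]$ and $N\in V_{\zeta+1}$. References to (S) at limit stages are meant in this sense.

**Lemma 3.7.** *Let $\xi>0$.*

*(i) $p_\xi$ is a strategy, and it keeps $W_a$ for every $a$ in the generic filter.*

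*(ii) $\mathbb{O}_\xi\subseteq\mathbb{O}_{\xi+1}$.*

*(iii) If $\zeta<\xi$, every $\lambda_{p_\zeta}$-null set coded in $V_{\zeta+1}$ is $\lambda_{p_\xi}$-null.*

*Proof.* We use induction on $\xi$.

(i) By (S), it is dense to cover a given coordinate by the stem. It is also dense to make a promise (P2) with a given row and radius. Hence $p_\xi$ is a strategy and keeps the promises (P1) and (P2).

Suppose $W_a$ promises $\int g\,d\lambda_q<r$, and take $\chi y$ as in (S). By regularity there is $g'\geq g$, an increasing limit of finitary functions, with $\int g'\,d\lambda_{\chi y}<r'$ for some rational $r'<r$. So a promise $\int g'\,d\lambda_q<r'$ of this kind is made densely below $a$. The integral of a finitary function is determined by a finite closed set of rules. Therefore every finitary $g''\leq g'$ has $\int g''\,d\lambda_{p_\xi}<r'$, and $\int g\,d\lambda_{p_\xi}\leq r'<r$.

(ii) Given $a$ and $W\in\mathbb{O}_\xi$, apply (S) with $\sigma=\operatorname{rad}W$, and choose $\psi$ such that $\psi\chi y$ keeps $W$. Some $b\leq a$ has $W_b\supseteq W^\psi$. It forces that $\psi p_\xi$ keeps $W$.

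(iii) Call the set $B$. By induction it is null for the strategies $\chi y$ in (S). So $\lambda_q(B)<r$ is promised densely for every $r>0$. □

The following lemma is the key to the ccc at limit stages. It traces a late condition back to an early one, up to a swap of controlled size.

**Lemma 3.8** (pull-back lemma)**.** *Let $0<\zeta\leq\xi$, $\rho>0$ and $(a,\dot W)\in\mathbb{P}_\xi*\dot{\mathbb{O}}_\xi$. There are $a'\leq a$, a condition $(a'{\restriction}_\zeta,\dot U)\in\mathbb{P}_\zeta*\dot{\mathbb{O}}_\zeta$ and a function $C\colon\mathbb{Q}^+\to\omega$ with the following property.*

*If $(b,\dot N)\leq(a'{\restriction}_\zeta,\dot U)$ and $b\Vdash\operatorname{rad}\dot N\geq\sigma$, then there are $b'\leq a',b$ in $\mathbb{P}_\xi$ and a swap $\varphi$ of size at most $C(\sigma)$ and cost at most $\rho$ such that*
$$b'\Vdash\text{“}\varphi\text{ avoids the stem of }\dot N\text{, and }\dot N\cup\dot W^\varphi\in\dot{\mathbb{O}}_\xi\text{”.}$$

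*Proof.* We use induction on $\xi$. If $\xi=\zeta$, take $\dot U=\dot W$ and $\varphi$ empty. If $\xi>\zeta$ is a limit, extend $a$ so that the given condition belongs to an earlier stage.

Let $\xi=\iota+1$ with $\iota\geq\zeta$. Extend $a$ so that, for a fixed swap $\psi$, it forces that $\psi\dot p_\iota$ keeps $\dot W$. We may also assume that $a{\restriction}_\iota$

- decides $C_{a(\iota)}$, say as $C''$,
- forces $\operatorname{rad}W_{a(\iota)}\leq\rho$, and
- forces that $W_{a(\iota)}$ promises the rules removed by $\psi$.

Then $\dot W':=(W_{a(\iota)})^{\psi^{-1}}$ is forced to lie in $\mathbb{O}_\iota$. The induction hypothesis for $(a{\restriction}_\iota,\dot W')$ gives $a''$, $\dot U$ and $C'$. Put $a':=a''^\frown a(\iota)$ and $C:=C'C''$.

Given $(b,\dot N)$, obtain $b''\in\mathbb{P}_\iota$ and $\varphi'$ from the induction hypothesis. Work in $V_\iota$ below $b''$, and let $y$ keep $N\cup(W')^{\varphi'}$. Then $y':=\psi^{-1}\varphi'y$ keeps $W_{a(\iota)}$. Apply (S) to $y'$ and $\sigma$, obtaining a swap $\chi$ that avoids $\operatorname{dom}\varphi'$, $\operatorname{dom}\psi$ and the stem of $N$. The strategy $\chi y'$ keeps
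$$N^*:=\Big(\big(N^{\varphi'^{-1}}\big)^{\psi}\Big)^{\chi^{-1}},$$
and $\operatorname{rad}N^*\geq\sigma$. So some extension of $a(\iota)$ promises $N^*$.

Strengthen $b''$ to decide $\chi$, and append this extension to get $b'$. Below $b'$, the strategy
$$y^*:=\varphi'^{-1}\psi\chi^{-1}p_\iota$$
keeps $N$. Since disjoint swaps commute, $\chi\varphi'y^*=\psi p_\iota$, which keeps $W$. The combination $\varphi$ of $\varphi'$ and $\chi$ is therefore as required. □

**Lemma 3.9** (ccc)**.** *$\mathbb{P}_\delta*\dot{\mathbb{O}}_\delta$ is ccc for all $0<\delta<\kappa$. Hence $\mathbb{P}_\kappa$ is ccc.*

*Proof.* We use induction on $\delta$, so $\mathbb{P}_\delta$ is ccc. The successor case is Corollary 3.5.

Let $\delta$ be a limit and suppose $\{(a_i,\dot W_i)\mid i<\omega_1\}$ is an antichain. Extending the $a_i$ and thinning out, we may assume that $(a_i,\dot W_i^+)\in\mathbb{P}_{\xi_i}*\dot{\mathbb{O}}_{\xi_i}$ for some $\xi_i<\delta$, that $a_i$ decides $\operatorname{rad}\dot W_i^+$, and that $a_i\Vdash m(\dot W_i)=m$.

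By induction, no uncountable subfamily has its $\xi_i$ bounded below $\delta$. Thus $\operatorname{cf}(\delta)=\omega_1$. Fix a continuous increasing cofinal sequence $\langle\delta_i\mid i<\omega_1\rangle$ of non-zero ordinals, and increase $\xi_i$ so that $\xi_i\geq\delta_i$.

For limit $i$, apply Lemma 3.8 to $(a_i,\dot W_i^+)$ with $\zeta=\delta_i$ and $\rho=1/m$. This gives $a_i'$, $\dot U_i$ and $C_i$. Extend $(a_i'{\restriction}_{\delta_i},\dot U_i)$ to a condition $(b_i,\dot N_i)$ that belongs to a stage $\delta_{j(i)}$ with $j(i)<i$ and decides $\operatorname{rad}\dot N_i$. Let $\sigma_i$ be the smaller of the radii of $\dot N_i$ and $\dot W_i^+$.

By Fodor's lemma, on an uncountable set of indices the values $j(i)$, $\sigma_i$ and $C_i(\sigma_i)$ are constants $j$, $\sigma$ and $C$. We may assume $\xi_i\leq\delta_{i'}$ for $i<i'$ in this set.

Fix $n>2mC+1$. In a ccc poset, any uncountable sequence of conditions has $n$ terms with a common extension. So there are $i_1<\dots<i_n$ and $b^0$ such that, with $\dot N^0:=\bigcup_l\dot N_{i_l}$, the pair $(b^0,\dot N^0)$ is a condition of stage $\delta_j$ below all $(b_{i_l},\dot N_{i_l})$.

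For $l=1,\dots,n$, apply the conclusion of Lemma 3.8 for $i_l$ to $(b^{l-1},\dot N^{l-1})$. This yields $b^l\leq a_{i_l},b^{l-1}$ and $\varphi_l$. Put
$$\dot N^l:=\dot N^{l-1}\cup(\dot W_{i_l}^+)^{\varphi_l}.$$
The recursion can continue because $(b^l,\dot N^l)$ belongs to stage $\xi_{i_l}\leq\delta_{i_{l+1}}$ and the radius stays at least $\sigma$. The stem of $\dot N^l$ contains $\operatorname{dom}\varphi_l$, so the $\varphi_l$ are pairwise disjoint.

Below $b^n$, apply Lemma 3.4 to a strategy witnessing $N^n\in\mathbb{O}_\delta$. It shows that two of the $W_{i_l}$ are compatible, a contradiction. □

In $V_\kappa$, let $\mathcal{I}$ be the $\sigma$-ideal of Baire sets that are $\lambda_{p_\xi}$-null for all sufficiently large $\xi<\kappa$. Let $\mathbb{A}$ be the algebra of Baire sets modulo $\mathcal{I}$.

**Lemma 3.10.** *$\mathbb{A}$ is ccc. Let $\mid$ be one of the relations in Definition 2.1, and let $\mathfrak{x}$ be its characteristic in the extension by $\mathbb{P}_\kappa*\dot{\mathbb{A}}$.*

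*(i) Suppose that for all $\xi$ and all patterns $Y\in V_\xi$ there is $\alpha$ such that, $\lambda_{p_\xi}$-almost surely, $Y$ is finite or $c_\alpha\mid Y$. Then $\mathfrak{x}=\aleph_1$.*

*(ii) Suppose that for each $\zeta<\kappa$ there are $\xi\geq\zeta$ and an infinite $X\in V_{\xi+1}$ such that the event $S\mid X$ is $\lambda_{p_\xi}$-null for every pattern $S\in V_\zeta$. Then $\mathfrak{x}=2^{\aleph_0}=\kappa$.*

*Proof.* Take $\aleph_1$ sets outside $\mathcal{I}$ whose pairwise intersections are in $\mathcal{I}$. For large $\xi$, all are coded in $V_\xi$ and the intersections are $\lambda_{p_\xi}$-null. By Lemma 3.7 (iii), the sets themselves have positive $\lambda_{p_\xi}$-measure. This is impossible, so $\mathbb{A}$ is ccc and hence complete.

As for random forcing, the generic filter gives a point of $\Omega$ outside all members of $\mathcal{I}$. Every subset of $\omega$ in the extension is the value of a pattern from $V_\kappa$ at this point. In particular $2^{\aleph_0}\leq\kappa$.

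Any fewer than $\kappa$ patterns lie in a single $V_\zeta$. Both claims now follow from Lemma 3.7 (iii); in (i), the witness is the set of rows of the generic point. □

It remains to describe how the sets $X$ are added. Fix a strategy $p$.

**Definition 3.11.** A *task* is a triple $T=(S,B,d)$, where $S$ is a pattern, $B$ is a Baire set and $d\in[0,1]^\omega$. We identify constant sequences $d$ with their values.

A finite set $F$ of tasks is *$(n,\rho)$-feasible* if the following holds. Whenever $y\in[p]$ keeps $W$, $\operatorname{rad}W\geq\rho$, and $g_T\geq0$ are functions for $T\in F$, there are arbitrarily large $x$, each with a swap $\chi$ of $y$, such that $\chi y$ keeps $W$ and
$$\int_Bg_T\cdot(d_n-S_x)\,d\lambda_{\chi y}<\frac12\qquad\text{for all }T=(S,B,d)\in F.$$

By adding promises (P1) to $W$, we can make $\chi$ avoid any given finite set.

For a task $T$ and $x_0<\dots<x_{n-1}$, let $D_n:=\sum_{i<n}(d_i-S_{x_i})$. For $K\in\omega$, let $\Phi_n(T,K)$ be the promise
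$$\int_B(D_n^+)^2\,d\lambda_q<5n+K.$$
We have $(D_{n+1}^+)^2\leq(D_n^+)^2+2D_n^+(d_n-S_{x_n})+4$. Taking $g_T=D_n^+$ therefore gives the following.

($*_2$) In Definition 3.11, we can choose $x_n>x_{n-1}$ and $\chi$ so that $\chi y$ also keeps $\Phi_{n+1}(T,K)$ whenever $T\in F$ and $\Phi_n(T,K)\in W$.

**Lemma 3.12** (drift lemma)**.** *Let $\mathcal{T}$ be a set of tasks with positive integer weights. Let $h(w,\rho)$ be computable, non-decreasing in $w\in\omega$ and non-increasing in the rational $\rho\in(0,1]$. Assume that*

- *each finite $F\subseteq\mathcal{T}$ of total weight $w$ is $(n,\rho)$-feasible for all $n\geq h(w,\rho)$, and*
- *either $h=0$, or the swaps witnessing this can be chosen of size at most $2$ and cost at most $\rho$.*

*Then there is a step over $p$, of cardinality at most $2^{\aleph_0}$, adding a strategy $p'$ and a set $X=\{x_0<x_1<\dots\}$ such that for every $(S,B,d)\in\mathcal{T}$, $\lambda_{p'}$-almost everywhere on $B$,*
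$$\sum_{i<n}S_{x_i}\geq\sum_{i<n}d_i-2n^{3/4}\qquad\text{for almost all }n.$$

*Proof.* Conditions are triples $a=(\bar x,W,F)$ such that

(C1) $\bar x$ is a finite increasing sequence, $W\in\mathbb{O}(p)$, and $F\subseteq\mathcal{T}\times\omega$ is finite,

(C2) $\Phi_n(T,K)\in W$ for all $(T,K)\in F$ and $n\leq|\bar x|$, and

(C3) $|\bar x|\geq h(w,\operatorname{rad}W)$, where $w$ is the total weight of the tasks in $F$.

They are ordered by extension in each component, and $W_a:=W$. By ($*_2$), we can lengthen $\bar x$ at will without changing $F$ or $\operatorname{rad}W$.

To check (S), let $n':=h(w,\min(\sigma,\operatorname{rad}W))$. Starting from $y$, apply ($*_2$) until the length is at least $n'$, using disjoint swaps that avoid $Z$. Their combination $\chi$ has size at most $2^{n'}$ and cost at most $\operatorname{rad}W$; it is empty if $h=0$. Any $N$ of radius at least $\sigma$ that is kept by $\chi y$ can now be added without violating (C3).

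To check the ccc, extend uncountably many given conditions so that $|\bar x|\geq h(2w,\operatorname{rad}W)$. We may assume that they share $\bar x$, $w$ and $\operatorname{rad}W$. By Corollary 3.5, two have compatible sets of promises. Their componentwise union is a condition.

Any task can be added after lengthening $\bar x$ sufficiently, by taking $K>4|\bar x|^2$. So for each task there is $K$ such that $p'$ keeps all $\Phi_n(T,K)$. Consequently
$$\lambda_{p'}\big(B\cap\{D_n>n^{3/4}\}\big)=O(n^{-1/2}).$$
Apply the Borel–Cantelli lemma along the cubes. Between consecutive cubes, $D_n$ changes by $O(n^{2/3})$, and the claim follows. □

## 4. More on $\mathfrak{s}^\infty_{1/2}$ and $\mathfrak{s}^w_{1/2}$

Fix numbers $\eta_\alpha\in[0,1/4]$ for $\alpha<\omega_1$. In this section all rules are permitted.

**Definition 4.3.** A *bias* on an interval $I$ of row $\alpha$ is a family $z=\langle z_i\mid i\in I\rangle$ of finitary functions of the rows below $\alpha$, with $|z_i|\leq\eta_\alpha$. Let $\pi_z$ be the product distribution with means $z_i$.

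For a partial assignment $u$ on $I$ and a rule $k$ with domain $I$, write $\pi_z[u]$ and $k[u]$ for the probabilities of extending $u$. Both are functions of the earlier coordinates. The excess of $k$ is the least $\rho\geq0$ such that some bias $z$ satisfies, everywhere,
$$k[u]\leq e^{\rho|u|}\pi_z[u]\qquad\text{for all }u.$$

The minimum exists by compactness, since $z$ need depend only on coordinates on which $k$ depends.

Fix a strategy $p$, let $\lambda:=\lambda_p$, and choose a witnessing bias for each rule of $p$. We denote all of them by $z$. Enumerate $p$ increasingly as $\langle k_\gamma\mid\gamma<\omega_1\rangle$, so that row $\alpha$ carries the rules $k_{\omega\alpha+n}$. Let $\mathcal{F}_\gamma$ be generated by the coordinates before $\operatorname{dom}k_\gamma$.

Suppose that $k_\beta$ and all later rules in its row $\alpha$ have excess at most $\rho$. As $z$ does not depend on row $\alpha$, successive conditioning gives
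$$\lambda(c_\alpha\supseteq u\mid\mathcal{F}_\beta)\leq e^{\rho|u|}\pi_z[u]\tag{$*_3$}$$
for every finite assignment $u$ to coordinates of these rules.

**Lemma 4.4.** *If a pattern $Y$ depends only on the rows below $\alpha$, then almost surely $Y$ is finite or $\limsup_n|\mathrm{av}_n(c_\alpha,Y)|\leq\eta_\alpha$.*

*Proof.* Given $\delta>0$, choose $\beta$ such that ($*_3$) holds with $\rho=\delta^2/4$, and discard the part of $Y$ before $\operatorname{dom}k_\beta$. By Hoeffding's inequality, given $\mathcal{F}_\beta$, the $n$-th average exceeds $\eta_\alpha+\delta$ in absolute value with probability at most $2e^{\rho n}e^{-\delta^2n/2}$. These bounds are summable. □

We will produce swaps by the following observation.

($*_4$) Let $L$ be a positive, rational-valued, finitary function with integral $1$. Replacing each $k_\gamma$ by $k_\gamma\cdot\mathrm{E}[L\mid\mathcal{F}_{\gamma+1}]/\mathrm{E}[L\mid\mathcal{F}_\gamma]$ is a swap of $p$ with density $L$.

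Indeed, these conditional expectations can be computed within one finite closed set of rules. So they are rational-valued and finitary, and only finitely many rules change.

Fix a non-principal ultrafilter $\mathcal{U}$ on $\omega$. Let $\mathcal{A}$ be the ultrapower of the probability algebra of $\lambda$, that is, its Loeb algebra [Loe75]. Elements of $L^\infty(\mathcal{A})$ are represented by uniformly bounded sequences $\langle g_x\mid x\in\omega\rangle$, modulo those with $\lim_{\mathcal{U}}\|g_x\|_2=0$, and $\mathrm{E}[g]=\lim_{\mathcal{U}}\int g_x\,d\lambda$. Representatives can be taken finitary and rational-valued. Every pattern represents an element of $L^\infty(\mathcal{A})$.

Constant sequences give a copy $\mathcal{F}\subseteq\mathcal{A}$ of the original algebra. Sequences of $\mathcal{F}_\gamma$-measurable functions give a subalgebra $\mathcal{A}_\gamma$, and $\mathrm{E}[\,\cdot\mid\mathcal{A}_\gamma]$ is computed term by term. The algebra $\mathcal{A}_0$ is trivial, $\mathcal{A}=\bigcup_\gamma\mathcal{A}_\gamma$, and $\mathcal{A}_{\gamma+1}$ is generated by $\mathcal{A}_\gamma$ and a finite partition from $\mathcal{F}$. For limit $\gamma$, let $\mathcal{A}_\gamma^-$ be the complete subalgebra generated by $\bigcup_{\beta<\gamma}\mathcal{A}_\beta$.

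**Definition 4.5.** A *selector* for row $\alpha$ is a sequence $\tau=\langle\tau_x\rangle$ of finitary maps from the rows below $\alpha$ to $\omega\cup\{\infty\}$. Let $c(\tau)$ and $z(\tau)$ be represented by the value and the bias of coordinate $(\alpha,\tau_x)$, both read as $0$ at $\infty$. Selectors $\tau,\tau'$ are *disjoint* if the event $\tau=\tau'\neq\infty$ is null in $\mathcal{A}$.

Let $\gamma=\omega\alpha+\omega$. Fix a maximal family $\Sigma_\alpha$ of selectors that are not almost surely $\infty$, are pairwise disjoint, and are disjoint from all constant selectors. Let $\mathcal{B}_\alpha$ be generated by $\mathcal{A}_\gamma^-$ and the $c(\tau)$ with $\tau\in\Sigma_\alpha$.

**Lemma 4.6.** *Given $\mathcal{A}_\gamma^-$, the $c(\tau)$ for $\tau\in\Sigma_\alpha$ are independent with means $z(\tau)$. For every selector $\tau$, the function $c(\tau)$ is $\mathcal{B}_\alpha$-measurable.*

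*Proof.* Take $r$ members of $\Sigma_\alpha$ and $\beta,\rho$ as in ($*_3$). With probability tending to $1$ along $\mathcal{U}$, their finite values are distinct and do not precede $\operatorname{dom}k_\beta$. So their joint law given $\mathcal{A}_\beta$ is at most $e^{\rho r}$ times the asserted product law. Letting $\beta\to\gamma$ and $\rho\to0$, the law given $\mathcal{A}_\gamma^-$ is at most the product law, hence equal to it.

For an arbitrary $\tau$, consider the events $\tau=\tau'\neq\infty$, where $\tau'$ is constant or in $\Sigma_\alpha$. They belong to $\mathcal{A}_{\omega\alpha}$. They also exhaust $\tau\neq\infty$, since otherwise the restriction of $\tau$ to the remainder would contradict maximality. The second claim follows. □

We now list, in a well-order, functions $\langle\Delta_j\mid j\in J\rangle$ with $|\Delta_j|\leq1/2$. Go through the limit ordinals $\gamma<\omega_1$ in increasing order. The functions of *height* $\gamma$ are listed in two rounds.

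1. If $\gamma=\omega\alpha+\omega$ and $\eta_\alpha>0$, list $\pm\eta_\alpha\,(c(\tau)-z(\tau))$ for $\tau\in\Sigma_\alpha$. The sign is defined term by term: it is negative where the bias is positive, and positive elsewhere.
2. Run through all events $G\in\mathcal{A}_\gamma$ and list $\frac12(1_G-\mathrm{E}[1_G\mid\mathcal{G}])$. Here $\mathcal{G}$ is generated by $\mathcal{A}_\gamma^-$ and the functions listed so far.

By Lemma 4.6, each function in either round has conditional expectation $0$ on the algebra $\mathcal{G}$ preceding it. A *monomial* is a finite product of $\Delta_j$ with distinct indices. The empty product $1$ is allowed.

**Lemma 4.7.** *(i) Let $e$ be a non-empty monomial whose last factor has height $\gamma$. Then $e$ is $\mathcal{A}_\gamma$-measurable, $\mathrm{E}[e\mid\mathcal{A}_\gamma^-]=0$ and $\mathrm{E}[e\mid\mathcal{F}]=0$.*

*(ii) For every pattern $S$ and every non-null Baire set $B$, there is a monomial $e$ such that $\mathrm{E}[Se\mid\mathcal{F}]$ does not vanish almost everywhere on $B$.*

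*Proof.* (i) The first two claims hold by construction. If $g$ is $\mathcal{F}$-measurable, then $\mathrm{E}[g\mid\mathcal{A}_\gamma]=\mathrm{E}[g\mid\mathcal{F}_\gamma]$ is $\mathcal{A}_\gamma^-$-measurable by martingale convergence. Hence $\mathrm{E}[ge]=0$.

(ii) We claim that the functions $ge$, with $g\in L^\infty(\mathcal{F})$ and $e$ a monomial, span a dense subspace of $L^2(\mathcal{A})$. We show by induction that the closed span of those involving only functions already listed contains $L^2(\mathcal{G})$.

When $\Delta_j$ is adjoined to $\mathcal{G}$, every bounded measurable function has the form $g_0+g_1\Delta_j$ with $g_0,g_1\in L^\infty(\mathcal{G})$. The passage from $\mathcal{A}_\gamma$ to $\mathcal{A}_{\gamma+1}$ requires only factors from $\mathcal{F}$. At limits, the union of the earlier $L^2$-spaces is dense. This proves the claim.

Since $1_BS\neq0$, it is not orthogonal to all $ge$, and (ii) follows. □

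Suppose that swaps $\chi_x$ of $p$ have bounded sizes, and that their densities represent some $f$ with $\mathrm{E}[f\mid\mathcal{F}]=1$. Let $y=\psi p$, where $\psi$ is disjoint from all $\chi_x$. Then for every function $g$ and every pattern $S$,
$$\lim_{\mathcal{U}}\int g\,d\lambda_{\chi_xy}=\int g\,d\lambda_y,\qquad\lim_{\mathcal{U}}\int gS_x\,d\lambda_{\chi_xy}=\int g\,\mathrm{E}[fS\mid\mathcal{F}]\,d\lambda_y.\tag{$*_5$}$$
These limits remain valid for functions $g$ in any extension, because rational-valued finitary functions are dense in $L^1(\lambda)$.

*Proof of Theorem 2.3 (a).* Let all $\eta_\alpha=0$. By Lemmas 4.4 and 3.10 (i), any iteration as in section 3 gives $\mathfrak{s}_{1/2}=\aleph_1$. We describe the step to be used over $p$ at each successor stage.

Well-order the monomials by $\prec$, with $1$ first, and let $d_n:=(n+1)^{-1/5}$. Let $\mathcal{T}$ consist of the tasks $(S,B,d)$ with $B$ non-null for which there are a *leading* monomial $e$ and an integer $w\geq1$ such that, almost everywhere on $B$,
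$$\mathrm{E}[Se\mid\mathcal{F}]\geq1/w\qquad\text{and}\qquad\mathrm{E}[Se'\mid\mathcal{F}]=0\ \text{ for each }e'\prec e.$$
The least such $w$ is the weight of the task.

Taking the first monomial in Lemma 4.7 (ii), we see that every non-null set contains a set $B$ for which $(S,B,d)$ or $(-S,B,d)$ is in $\mathcal{T}$. So for each $S$, countably many such sets cover almost all of $\Omega$.

Let $F\subseteq\mathcal{T}$ have total weight $w\geq1$, let $\rho\in(0,1]$ be rational, and put $\theta:=\rho/(10w)$. List $1$ and the leading monomials of $F$ as $1=e_0\prec e_1\prec\dots\prec e_r$, so that $r\leq w$. Let $f:=\sum_{l\leq r}\theta^le_l$. Then $\mathrm{E}[f\mid\mathcal{F}]=1$. If a task of $F$ has leading monomial $e_l$, then on its set $B$,
$$\mathrm{E}[fS\mid\mathcal{F}]\geq\theta^l/w-\theta^{l+1}\geq\theta^{w+1}.\tag{$*_6$}$$

Now let $y=\psi p$ keep $W$, with $\operatorname{rad}W\geq\rho$. Let $Z$ be a finite set containing $\operatorname{dom}\psi$, the stem of $W$, and the domains of all rules of $p$ in watched rows that have excess at least $\rho/2$.

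For $l\geq1$, let $\gamma_l$ be the height of the last factor of $e_l$. Choose $\beta_l<\gamma_l$ such that the rules with indices in $[\beta_l,\gamma_l)$ avoid $Z$. Represent $e_l$ by $\mathcal{F}_{\gamma_l}$-measurable, rational-valued, finitary functions with $|e_{l,x}|\leq1/2$. Then
$$L_x:=1+\sum_{l=1}^r\theta^l\big(e_{l,x}-\mathrm{E}[e_{l,x}\mid\mathcal{F}_{\beta_l}]\big)$$
represents $f$, has integral $1$ and satisfies $|L_x-1|\leq2\theta$.

The swap $\chi_x$ given by ($*_4$) avoids $Z$ and has size at most $2$. It multiplies each rule by at most $(1+2\theta)/(1-2\theta)\leq e^{5\theta}$, so its cost is at most $\rho/2$. Hence $\chi_xy$ keeps the promises (P1) and (P2) of $W$. By ($*_5$), it keeps the promises (P3) for $\mathcal{U}$-almost all $x$. Together with ($*_6$), this shows that $F$ is $(n,\rho)$-feasible whenever
$$n\geq h(w,\rho):=\big\lceil(10w/\rho)^{5(w+1)}\big\rceil.$$

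Use the step from Lemma 3.12. We have $\sum_{i<n}d_i\geq n^{4/5}$, and old null sets stay null. So for every old pattern $S$,
$$\Big|\sum_{i<n}S_{x_i}\Big|\to\infty\qquad\lambda_{p'}\text{-almost surely.}$$
Lemma 3.10 (ii) gives $\mathfrak{s}^\infty_{1/2}=\kappa$. □

For part (b) the drift must not tend to $0$, so we need a single direction that works for all patterns. Let $\eta_{\omega\beta+n}:=2^{-n-2}$. Let $\Theta$ be the set of finitely supported $t\colon J\to[0,1]\cap\mathbb{Q}$, and put
$$f_t:=\prod_j(1+t_j\Delta_j),\qquad\nu_t(S):=\mathrm{E}[f_tS\mid\mathcal{F}].$$
By Lemma 4.7 (i), $\mathrm{E}[f_t\mid\mathcal{F}]=1$.

**Lemma 4.8** (realisation lemma)**.** *Let $t\in\Theta$ and $\rho>0$. Let $Z$ be a finite set of coordinates and $A$ a finite set of rows. There are swaps $\chi_x$ of $p$, of bounded size and avoiding $Z$, whose densities represent $f_t$ and whose new rules in the rows from $A$ have excess at most $\rho$.*

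*Proof.* Group the factors of $f_t$ by height. For height $\gamma$ we will change only rules with indices in $[\beta,\gamma)$, where $\beta<\gamma$ is as large as we please. The swaps for different heights can then be made disjoint and made to avoid $Z$. So it suffices to treat a product $f$ of $r$ factors of one height $\gamma$.

Represent $f$ by $\mathcal{F}_\gamma$-measurable, rational-valued, finitary functions $g_x$ with values in $[2^{-r},2^r]$. Since $\mathrm{E}[f\mid\mathcal{A}_\beta]=1$, the functions
$$L_x:=g_x/\mathrm{E}[g_x\mid\mathcal{F}_\beta]\leq4^r$$
also represent $f$. If $\gamma=\omega\alpha$ for a limit $\alpha$, choose $\beta$ so that no rule with index in $[\beta,\gamma)$ lies in a row from $A$, and apply ($*_4$).

Now let $\gamma=\omega\alpha+\omega$. Choose $K\geq1$ with $8^r\leq e^{\rho K/2}$. Then choose $\beta\geq\omega\alpha$ such that all rules with indices in $[\beta,\gamma)$ have excess at most $\rho':=\rho/(2K+2r)$.

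Let $f'$ be the product of those factors of $f$ that come from selectors. By the order of the listing, $\mathrm{E}[f\mid\mathcal{B}_\alpha]=f'$. Changing these selectors to $\infty$ on sets whose measures tend to $0$ along $\mathcal{U}$, we may assume that their finite values are always distinct and never precede $\operatorname{dom}k_\beta$. Let $f_x'$ be the resulting representatives of $f'$.

Merge $k_\beta,\dots,k_{\beta+n}$ into one rule $k^x$ by multiplying them. Take $n\geq1$ so large that $I_x:=\operatorname{dom}k^x$ contains all finite values of the selectors and $L_x$ does not depend on later coordinates. Then $\hat k^x:=L_xk^x$ is also a rule.

A selector factor changes the mean $z_i$ of its coordinate to $z_i\pm t_j\eta_\alpha(1-z_i^2)$. By the choice of sign, this lies in $[-\eta_\alpha,\eta_\alpha]$. So $f_x'\pi_z=\pi_{z^x}$ for a bias $z^x$ on $I_x$. We want
$$\hat k^x[u]\leq e^{\rho|u|}\pi_{z^x}[u].\tag{$*_7$}$$
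This holds for $|u|\geq K$, because ($*_3$) gives $\hat k^x[u]\leq8^re^{\rho'|u|}\pi_{z^x}[u]$.

Let $G_x$ be the clopen set of values of the rows below $\alpha$ for which ($*_7$) fails for some $u$ and some assignment $v$ to the part of row $\alpha$ before $I_x$.

**Claim.** $\lim_{\mathcal{U}}\lambda(G_x)=0$.

Otherwise one of the finitely many $v$ works on clopen sets $G_x'\subseteq G_x$ with $\lim_{\mathcal{U}}\lambda(G_x')>0$. On $G_x'$, choose a violating $u_x$ as a finitary function of the rows below $\alpha$, and let $u_x:=\varnothing$ elsewhere.

As $|u_x|<K$, the domains of the $u_x$ are listed by finitely many selectors. By Lemma 4.6, the event $H$ represented by $H_x:=\{c_\alpha\supseteq u_x\}$ belongs to $\mathcal{B}_\alpha$. Thus
$$\mathrm{E}[f1_H\mid\mathcal{A}_\beta]=\mathrm{E}[f'1_H\mid\mathcal{A}_\beta].$$
The left side is represented by $\hat k^x[u_x]$. Once the earlier rows are fixed, $f_x'1_{H_x}$ depends on at most $K+r$ coordinates. So by ($*_3$),
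$$\mathrm{E}[f_x'1_{H_x}\mid\mathcal{F}_\beta]\leq e^{\rho/2}\pi_{z^x}[u_x].$$
The two representatives therefore differ by at least $(e^\rho-e^{\rho/2})4^{-K}$ on $G_x'\cap\{c_\alpha\supseteq v\}$. The conditional probability of $v$ given the earlier rows is bounded below, so the measures of these sets have a positive limit. This contradiction proves the claim.

Replace $k_\beta,\dots,k_{\beta+n}$ by the single rule equal to $k^x$ on $G_x$ and to $\hat k^x$ elsewhere. Its excess is at most $\rho$, as witnessed by $z$ on $G_x$ and $z^x$ elsewhere. The density of this swap is $1$ on $G_x$ and $L_x$ elsewhere, so these densities represent $f$. □

**Lemma 4.9.** *There is a ccc poset $\mathbb{T}$, of cardinality at most $2^{\aleph_0}$, that adds a function $\nu(S)$ for each old pattern $S$ such that*

*(i) $\nu(S)\neq0$ $\lambda$-almost everywhere, and*

*(ii) for any finitely many $S$ and any $\delta>0$, some $t\in\Theta$ satisfies $\|\nu_t(S)-\nu(S)\|_2<\delta$ for all of them.*

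*Proof.* Let $\mathbb{T}$ consist of the non-empty finite intersections of sets $\{t\in\Theta\mid\|\nu_t(S)-g\|_2<\delta\}$, ordered by inclusion. Along the generic filter, each $\nu_t(S)$ is Cauchy in $L^2(\lambda)$. Its limit $\nu(S)$ satisfies (ii).

For (i), fix $S$, $\delta>0$ and a member $t$ of a given condition. By Lemma 4.7 (ii), there is a finite $J_0$ containing the support of $t$ such that, outside a set of measure less than $\delta$, the polynomial $t'\mapsto\nu_{t'}(S)$ on $[0,1]^{J_0}$ is non-zero. By Fubini's theorem, for almost all $t'$ the function $\nu_{t'}(S)$ lies in
$$\{g\in L^2(\lambda)\mid\lambda(g=0)<\delta\}.$$
This set is open, so it contains $\nu_{t'}(S)$ for rational $t'$ arbitrarily close to $t$. Restricting the condition to a small ball around such a $\nu_{t'}(S)$ forces $\lambda(\nu(S)=0)<\delta$.

For the ccc, let $t^i\in Q_i\in\mathbb{T}$ for $i<\omega_1$. By the $\Delta$-system lemma, we may assume $t^i=t^*+s^i$, where $t^*$ and the $s^i$ have pairwise disjoint supports and $|f_{s^i}-1|\leq C$ for a fixed $C$. The functions $e_i:=f_{s^i}-1$ satisfy $\mathrm{E}[e_ie_{i'}\mid\mathcal{F}]=0$ for $i\neq i'$.

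Let $g\in L^\infty(\mathcal{A})$ and $b_i:=\mathrm{E}[ge_i\mid\mathcal{F}]$. The $b_ie_i$ are orthogonal, so for finite sums
$$\sum\|b_i\|_2^2=\mathrm{E}\Big[g\sum b_ie_i\Big]\leq C\|g\|_2\Big(\sum\|b_i\|_2^2\Big)^{1/2}.$$
Taking $g=f_{t^i}S$ gives
$$\sum_{i'\neq i}\|\nu_{t^i+s^{i'}}(S)-\nu_{t^i}(S)\|_2^2<\infty.$$
Hence, for each $i$, only finitely many $i'\neq i$ have $t^i+s^{i'}\notin Q_i$. Make this number bounded on an uncountable set and count pairs as in Lemma 3.4. We find $i\neq i'$ with $t^*+s^i+s^{i'}\in Q_i\cap Q_{i'}$. □

*Proof of Theorem 2.3 (b).* Arbitrarily small values $\eta_\alpha$ occur cofinally often. So Lemmas 4.4 and 3.10 (i) give $\mathfrak{s}_{1/2\pm\varepsilon}=\aleph_1$ for all rational $\varepsilon$, hence for all $\varepsilon$.

At each odd stage $\xi$, use the step $\mathbb{O}_\xi*\dot{\mathbb{T}}$, where $\mathbb{T}$ is formed for the new strategy $p=p_\xi$. In $V_{\xi+1}$, let $\mathcal{T}$ consist of the tasks
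$$(S,\{\nu(S)\geq d\},d),$$
where $S\in V_\xi$ and $d\in(0,1]$ is rational. Give them weight $1$.

Every finite $F\subseteq\mathcal{T}$ is $(n,\rho)$-feasible for all $n$ and $\rho$. Indeed, let $y=\psi p$, $W$ and the $g_T$ be given. By Lemma 4.9 (ii), choose $t$ such that
$$\int_Bg_T\cdot(d-\nu_t(S))\,d\lambda_y<\frac12\qquad\text{for all }T=(S,B,d)\in F.$$
Apply Lemma 4.8, in the model where $\mathbb{T}$ was formed, with $\rho/2$ in place of $\rho$. Take for $A$ the rows watched by $W$, and let $Z$ contain $\operatorname{dom}\psi$ and the stem of $W$. By ($*_5$), the resulting $\chi_x$ works for infinitely many $x$.

At stage $\xi+1$, use the step from Lemma 3.12 with $h=0$. We have $\nu(-S)=-\nu(S)\neq0$ almost everywhere, and old null sets stay null. So for every pattern $S\in V_\xi$,
$$\liminf_n|\mathrm{av}_n(S,X)|>0\qquad\lambda_{p_{\xi+1}}\text{-almost surely.}$$
Lemma 3.10 (ii) gives $\mathfrak{s}^w_{1/2}=\kappa$. □

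## 5. More on $\mathfrak{s}_{1/2\pm\varepsilon}$

Fix rationals $d,\eta$ with $2\varepsilon'<d<\eta<2\varepsilon$, and let $R:=(1+\eta)/(1-\eta)$. We now permit only rules on singletons whose odds of $1$ against $-1$ always lie in $[1/R,R]$. All excesses are $0$.

Thus every coordinate has conditional mean in $[-\eta,\eta]$ given the earlier ones. If a pattern $Y$ depends only on the rows below $\alpha$, Azuma's inequality shows that almost surely $Y$ is finite or
$$\limsup_n|\mathrm{av}_n(c_\alpha,Y)|\leq\eta<2\varepsilon.\tag{$*_8$}$$

**Lemma 5.1.** *Let $p$ be a strategy, $S$ a pattern and $B_0$ a set of positive $\lambda_p$-measure. There are a set $B\subseteq B_0$ of positive measure and a sign such that $\{(\pm S,B,d)\}$ is $(n,\rho)$-feasible for all $n$ and $\rho$.*

*Proof.* Let $\lambda:=\lambda_p$ and $\delta:=(\eta-d)/3$, and fix a non-principal ultrafilter $\mathcal{U}$ on $\omega$. Our swaps will have bounded size. We may therefore replace $S$ by a finitary pattern $S'$ with $\|S_x-S_x'\|_1\to0$.

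**Claim.** *There are a cylinder $u$ with $\lambda(B_0\mid u)>1-\delta$, a sign and a bound $C$ with the following property. For each finite $Z$ and $\mathcal{U}$-almost all $x$, some swap $\chi$ of $p$ avoids $Z$, has size at most $C$ and satisfies*
$$\pm\mathrm{E}[L_\chi S_x\mid u]\geq\eta-\delta.$$

We first derive the lemma from the claim. Let $\nu$ be a weak cluster point in $L^2(\lambda)$ of $\pm L_\chi S_x$ as $Z$ increases and $x\to\infty$. The densities $L_\chi$ tend weakly to $1$, since the integral of a finitary function is unchanged once $Z$ is large. So $|\nu|\leq1$.

As $\mathrm{E}[\nu\mid u]\geq\eta-\delta>d+\delta$, the set $B:=B_0\cap\{\nu\geq d\}$ has positive measure. Given $y=\psi p$ and $W$, restrict to sets $Z$ containing $\operatorname{dom}\psi$ and the stem of $W$. The two weak limits then give feasibility.

We prove the claim in three steps. Identify coordinates with ordinals $\gamma<\omega_1$, and subsets of $p$ with sets of coordinates.

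*Step 1: two opposite modifications.* Fix $x$ and a finite closed set $s$. We define functions $v_\gamma$ with values in $[1/R,R]$ by downward recursion, starting with $R^{S_x}$. We also define modified rules $k_\gamma^+$ and $k_\gamma^-$, which may depend on the later coordinates in $s$.

For $\gamma\in s$, let $v_\gamma:=v_{\gamma+1}$, $k_\gamma^\pm:=k_\gamma$ and $a_\gamma:=0$.

For $\gamma\notin s$, let $v'$ and $v''$ be the values of $v_{\gamma+1}$ with coordinate $\gamma$ set to $1$ and $-1$. Put $a_\gamma:=v'-v''$, and let $o$ be the odds of $k_\gamma$. Let $o^+$ be the point of $[1/R,R]$ nearest to $ov'/v''$, and let $o^-:=o^+v''/v'$. Since $v'/v''\in[R^{-2},R^2]$, both odds lie in $[1/R,R]$, and $o$ lies between them. Let $k_\gamma^\pm$ have odds $o^\pm$, and let $v_\gamma$ be the mean of $v_{\gamma+1}$ under $k_\gamma^-$.

Nothing changes outside a finite closed set on which $S_x$ depends, so the recursion is finite. By construction,
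$$k_\gamma^+=k_\gamma^-\,v_{\gamma+1}/v_\gamma\qquad\text{and}\qquad|k_\gamma^\pm-k_\gamma|\leq R|a_\gamma|.$$

Let $u$ be an assignment to $s$. As $s$ is closed, under $\lambda(\,\cdot\mid u)$ the other coordinates are still generated by their rules. So $L^\pm:=\prod_\gamma k_\gamma^\pm/k_\gamma$ are probability densities for this measure. They satisfy $L^+=L^-R^{S_x}/v_0$, with $v_0$ constant on $u$. The odds of $S_x=1$ under $L^+$ are thus $R^2$ times those under $L^-$. It follows that
$$\mathrm{E}[L^+S_x\mid u]\geq\eta\qquad\text{or}\qquad\mathrm{E}[L^-S_x\mid u]\leq-\eta.\tag{$*_9$}$$

Since $k_\gamma$ lies between $k_\gamma^+$ and $k_\gamma^-$, the chain rule for relative entropy gives
$$\mathrm{E}[L^\pm\log L^\pm\mid u]\leq\mathrm{E}[L^\pm\log(L^\pm/L^\mp)\mid u]\leq2\log R.$$
These densities are therefore uniformly integrable. That is, there is $\theta_0>0$, depending only on $R$ and $\delta$, such that
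$$0\leq g\leq1\text{ and }\mathrm{E}[g\mid u]\leq2\theta_0\quad\Longrightarrow\quad\mathrm{E}[L^\pm g\mid u]\leq\delta/2.\tag{$*_{10}$}$$

Betweenness also makes $\langle v_\gamma\rangle$ a positive submartingale under $\lambda(\,\cdot\mid u)$. Its second moment increases at $\gamma$ by at least $\frac{1-\eta^2}{4}\mathrm{E}[a_\gamma^2\mid u]$. Hence
$$\sum_\gamma\mathrm{E}[a_\gamma^2\mid u]\leq\frac{4R^2}{1-\eta^2}.$$

*Step 2: choosing $s$ and $u$.* Let $\theta>0$ be small; Step 3 will specify it in terms of $R$ and $\theta_0$. Choose a cylinder $u_0$ with $\lambda(B_0\mid u_0)>1-\delta/2$. Put
$$\mathrm{en}(s,\gamma):=\lim_{x\to\mathcal{U}}\mathrm{E}[a_\gamma^2].$$
For each $s$ these numbers are summable in $\gamma$. Moreover, $\mathrm{en}(s,\gamma)$ depends on $s$ only through $s\setminus\gamma$.

Let $\beta$ be least such that some finite closed $s\supseteq\operatorname{dom}u_0$ satisfies
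$$\sum_{\gamma\geq\beta}\mathrm{en}(s,\gamma)<\theta\lambda(u_0)/2.$$
By summability, $\beta$ is not a limit. It is not a successor $\beta'+1$ either: adding the closure of $\{\beta'\}$ to $s$ makes the term at $\beta'$ vanish and leaves the later terms unchanged. So $\beta=0$.

Fix such an $s$. By Markov's inequality, some assignment $u\supseteq u_0$ to $s$ satisfies both
$$\lambda(B_0\mid u)>1-\delta\qquad\text{and}\qquad\sum_\gamma\lim_{\mathcal{U}}\mathrm{E}[a_\gamma^2\mid u]<\theta.$$
Choose the sign for which ($*_9$) holds for $\mathcal{U}$-almost all $x$, and write $L$ for the corresponding density.

*Step 3: obtaining a swap.* Given $Z$, write $L=\tilde LL'$, where $L'$ collects the factors with $\gamma\in Z$. There is a constant $C_R$, depending only on $R$, such that for $\mathcal{U}$-almost all $x$,
$$\mathrm{E}[-\log L'\mid u]\leq C_R\sum_{\gamma\in Z}\mathrm{E}[a_\gamma^2\mid u]\leq C_R\theta.$$
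If $2C_R\theta\leq\theta_0^2$, Pinsker's inequality gives $\mathrm{E}\big[|L'-1|\bigm|u\big]\leq\theta_0$.

Define $\chi$ by going upwards through the coordinates outside $Z\cup s$. As long as the product of the earlier quotients of new and old rules is at most $1/\theta_0$, use $k_\gamma^\pm$ with the coordinates in $s$ set to $u$. Once the product exceeds this bound, keep the old rules.

The new rules are permitted, $\chi$ avoids $Z$, and its size is at most $R/\theta_0$. By the maximal inequality for martingales, $L_\chi=\tilde L$ on $u$ outside an event $H$ with $\lambda(H\mid u)\leq\theta_0$. Hence, on $u$,
$$(L-L_\chi)^+\leq L\cdot\min\big(1,\,1_H+|L'-1|\big).$$
Both $L$ and $L_\chi$ have mean $1$ given $u$, so ($*_{10}$) yields $\mathrm{E}\big[|L-L_\chi|\bigm|u\big]\leq\delta$. Together with ($*_9$), this proves the claim. □

*Proof of Theorem 2.3 (c).* By ($*_8$) and Lemma 3.10 (i), we have $\mathfrak{s}_{1/2\pm\varepsilon}=\aleph_1$.

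At each successor stage, use the step $\mathbb{O}(p)\times\mathbb{C}$, where $\mathbb{C}$ adds the increasing enumeration of a set $X$ by finite initial segments. Let $p'$ be the new strategy.

Let $T=(S,B,d)$ be a task as in Lemma 5.1, with the sign absorbed into $S$. Given a condition $(W,\bar x)$, add $\Phi_{|\bar x|}(T,K)$ for some large $K$. By ($*_2$), we can extend to a condition promising $\Phi_n(T,K)$ for any larger $n$. That promise implies
$$\lambda_q\big(B\cap\{\mathrm{av}_n(S,X)\leq2\varepsilon'\}\big)\leq\frac{5n+K}{(d-2\varepsilon')^2n^2}.$$
By genericity, $\lambda_{p'}$-almost everywhere on $B$ we have $\mathrm{av}_n(S,X)>2\varepsilon'$ for infinitely many $n$.

By Lemma 5.1, for each old pattern countably many such sets $B$ cover $\Omega$ up to a $\lambda_p$-null set, which stays null. So each old pattern almost surely fails to $\varepsilon'$-almost bisect $X$. Lemma 3.10 (ii) gives $\mathfrak{s}_{1/2\pm\varepsilon'}=\kappa$. □

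## 6. Open Questions

Theorem 2.2 compares the characteristics two at a time, and our construction needs the smaller value to be $\aleph_1$.

**Question A.** *Can $\mathfrak{s}$, $\mathfrak{s}_{1/2\pm\varepsilon}$, $\mathfrak{s}^w_{1/2}$, $\mathfrak{s}_{1/2}$ and $\mathfrak{s}^\infty_{1/2}$ be pairwise different in a single model?*

The dual reaping numbers are studied in [FKL23] and [Val24]. A direct dualisation of our models would need more than $\aleph_1$ rows, and the proof of Corollary 3.5 then breaks down.

**Question B.** *Is the dual diagram complete? In particular, are $\mathfrak{r}^\infty_{1/2}<\mathfrak{r}_{1/2}$ and $\mathfrak{r}^w_{1/2}<\mathfrak{r}_{1/2\pm\varepsilon}$ consistent?*
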